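# Classical algorithms for Gaussian circuits with logarithmically many adaptive measurements

Claude

*Autonomous unpublished manuscript*

## Abstract

Measurement and feedforward make Gaussian circuits with non-Gaussian inputs universal. It is therefore natural to ask how many adaptive measurements a classical computer can afford. For $M$ output modes and $L$ adaptive measurements, Oh and Lim solved the quantum mean-value problem at cost $M^{O(L)}$, and they left open whether $L=O(\log M)$ is tractable. We give algorithms of cost $2^{O(L)}\mathrm{poly}(M)$ for product inputs with a bounded photon number per mode. For Gaussian measurements, the result holds for any squeezing and any efficiently computable feedforward. With single-photon inputs, the overhead is a factor of nine per homodyne detection. For photon counting and other single-mode measurements, the result holds when the squeezing seen by the detectors is bounded. Without that bound, any number of photon counters can be treated if their outcomes concentrate on polynomially many strings. The method also samples the measurement record and estimates kernels of adaptive linear optics. Finally, for photon counting the logarithmic range is optimal, unless quantum circuits can be simulated in time subexponential in their number of gates.

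## I. Introduction

Gaussian operations are the most accessible gates in photonics. With non-Gaussian inputs, they already give sampling problems that are believed to be classically hard [1, 2]. They become universal when measurement outcomes control later gates [3, 4]. The number of such adaptive measurements thus interpolates between boson sampling and a universal quantum computer.

Oh and Lim [5] studied this interpolation for the quantum mean-value problem, the estimation of an expectation value to additive error. For product inputs and product observables of polynomial Hilbert–Schmidt norm, they obtained a polynomial-time algorithm when the number $L$ of adaptive measurements is constant. Their algorithm computes conditional probabilities exactly, by expanding a polynomial with up to $(3Mn_{\max}+1)^{16L}$ coefficients. Here $M$ is the number of output modes and $n_{\max}$ is the input photon cutoff per mode. They asked whether $L=O(\log M)$ can be reached. A recent study of photonic simulability still quotes $L=O(1)$ as the known range [6].

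In this work, we reach $L=O(\log M)$ and give evidence that this is the threshold (see Table I). The degree of our polynomial in $M$ does not depend on $L$. The input enters the exponential factor through one number $\kappa\le 4n_{\max}+1$, which equals $1$ for the vacuum and $3$ for single photons.

| Adaptive measurements | Ref. [5] | This work |
|---|---|---|
| Homodyne detection, any squeezing | $M^{O(L)}$ | $\kappa^{2L}\,\mathrm{poly}(M)$ (Theorem 1) |
| Photon counting, squeezing factor $\lambda$ | $M^{O(L)}$ | $(11\kappa^2\lambda^2)^{2L}\,\mathrm{poly}(M)$ (Theorem 2) |
| $h$ homodyne detections and any number of counters with polynomially many likely outcomes | Not treated | $\kappa^{2h}\,\mathrm{poly}(M)$ (Theorem 3) |
| Photon counting, $L=\omega(\log M)$ | BQP-complete for polynomial $L$ | Conditionally superpolynomial (Theorem 5) |

**Table I.** Cost of the mean-value problem for fixed $n_{\max}$, inverse-polynomial error and observables of polynomial Hilbert–Schmidt norm. Counts and displacements at photon counters are polynomially bounded.

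The main idea is to avoid conditional probabilities altogether. We generate a fictitious measurement record from a simple reference distribution and feed it to the feedforward rule, which fixes a non-adaptive circuit. We then correct the bias by replacing the input with a random pair of exponentially tilted product vectors. The correction is bounded by $2^{O(L)}$ for every record, so no continuity of the feedforward rule is needed.

Section II compares our results with earlier work. Sections III and IV fix the notation and the problems. Section V presents the algorithms and the lower bound, and Sec. VI proves the decomposition behind the algorithms. Section VII concludes.

## II. Related previous studies

The closest work is Ref. [5]. It also treats sampling with $O(\log M)$ photon counters, but only for Gaussian inputs. It builds on the non-adaptive estimators of Lim and Oh [7] for expectation values and transition amplitudes. We use these estimators as well. Our contribution is to reduce adaptive circuits to them at a single-exponential cost.

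For Fock inputs and passive circuits, Chabaud, Markham and Sohbi [8] estimate an individual output probability by summing over mid-circuit count strings. This is efficient when there are polynomially many strings, for example when both the detectors and the detected photons are logarithmic in number. Such an enumeration does not handle continuous outcomes, or logarithmically many bright modes. Theorems 1 and 2 cover both cases.

Senellart, Wein and Emeriau [9] sample adaptive linear optics exactly, at a cost exponential in the photon number. Seron *et al.* [10] estimate linear statistics of non-adaptive boson sampling. Methods based on negativity, stellar rank or Gaussian decompositions [11–13] pay for the total non-Gaussianity of the input, which is exponentially costly for $M$ single photons. Our exponent counts only the measured modes.

Several of our tools are standard elsewhere. Exponential tilting comes from rare-event simulation [14]. Conjugating a measurement by the square root of a reference state is the construction behind the Petz recovery map [15]. Theorem 3 uses the search for heavy prefixes of Refs. [16, 17]. Theorem 5 uses the linear-overhead growth of optical cluster states [18, 19].

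## III. Preliminary

*Quadratures.—* For $m$ modes, write $\hat r=(\hat x_1,\hat p_1,\dots,\hat x_m,\hat p_m)$ and $\hat a_j=(\hat x_j+i\hat p_j)/\sqrt2$. The dot product is bilinear, also for complex vectors. We have $[a\cdot\hat r,b\cdot\hat r]=ia^{\mathsf T}\Omega b$, where $\Omega$ is the symplectic form. Consequently,

$$
e^{a\cdot\hat r}e^{b\cdot\hat r}e^{a\cdot\hat r}=e^{(2a+b)\cdot\hat r},\qquad
e^{a\cdot\hat r}e^{b\cdot\hat r}e^{-a\cdot\hat r}=e^{ia^{\mathsf T}\Omega b}\,e^{b\cdot\hat r}.
\tag{1}
$$

Let $\hat W(\alpha)=e^{i\alpha\cdot\hat r}$ and $\chi_X(\alpha)=\mathrm{Tr}[\hat X\hat W(\alpha)]$. Hilbert–Schmidt operators on $l$ modes satisfy

$$
\mathrm{Tr}[\hat X^\dagger\hat Y]=\int\frac{d^{2l}\alpha}{(2\pi)^l}\,\chi_X(\alpha)^*\chi_Y(\alpha).
\tag{2}
$$

Gaussian unitaries realize exactly the affine maps of $\hat r$ that preserve the commutators [20]. We call a Gaussian unitary passive if it conserves the photon number.

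*Input states.—* The input is a pure product state with at most $n_{\max}$ photons per mode. We displace it to have zero mean and absorb the inverse displacement into the first gate. Let $|\psi\rangle$ be the centered state, and let $\kappa\ge1$ satisfy

$$
\langle\psi|e^{w\cdot\hat r}|\psi\rangle\le e^{\kappa|w|^2/4}\qquad\text{for all }w\in\mathbb R^{2m}.
\tag{3}
$$

**Lemma 1 (Input parameter).** *Equation (3) holds with $\kappa=4n_{\max}+1$. For Fock inputs it holds with $\kappa=2n_{\max}+1$.*

The proof is in Appendix A.

*Tilted vectors.—* A *tilted vector* is a scalar multiple of $e^{z\cdot\hat r}|\psi\rangle$ with $z\in\mathbb C^{2m}$. It is a product vector, and each factor is a displaced vector with cutoff $n_{\max}$. Hence a matrix element of $\hat W(\alpha)$ between two tilted vectors is a product of $m$ explicit single-mode terms. All vectors to which we apply Eq. (1) have wave functions of the form polynomial times Gaussian. The unbounded operators and the restrictions to fixed quadrature values used below are therefore well defined.

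*Estimating means.—* If $\mathbb E|X|^2\le v$, the median of means of $O(v\epsilon^{-2}\log(1/\delta))$ samples estimates $\mathbb EX$ within $\epsilon$ with probability at least $1-\delta$ [21].

## IV. Problem setup

The circuit has $m=M+L$ modes, with $L\le\mathrm{poly}(M)$. At step $j=1,\dots,L$, a Gaussian unitary depending on $y_{<j}$ acts on modes $j,\dots,m$. Mode $j$ is then measured, with outcome $y_j$. A final Gaussian unitary, depending on the whole record $y$, acts on the $M$ output modes. Permutations are Gaussian, so the choice of the measured mode may also be adaptive. The feedforward rule is any measurable function, defined for all records, that can be evaluated in time $\mathrm{poly}(M)$.

Let $C$ denote the measured modes, and let $\hat G_y$ be the product of the gates selected by $y$. No gate acts on a mode after its measurement. The unnormalized output for the record $y$ is therefore

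$$
\tilde\rho(y)=\mathrm{Tr}_C\big[(\hat\Pi_{y_1}\otimes\cdots\otimes\hat\Pi_{y_L})\,\hat G_y|\psi\rangle\langle\psi|\hat G_y^\dagger\big],
\tag{4}
$$

where $\hat\Pi_{y_j}$ is the density of the $j$th POVM. The record has density $p(y)=\mathrm{Tr}\,\tilde\rho(y)$, and the output state is $\hat\rho=\int dy\,\tilde\rho(y)$. Integrals over discrete outcomes are sums. We will use the following **causality** property: the two quadratures of mode $j$, conjugated by $\hat G_y$, depend only on $y_{<j}$.

Write $\hat G_y^\dagger\hat r_C\hat G_y=S_y^{\mathsf T}\hat r+d_y$. The *squeezing factor* is $\lambda=\sup_y\|S_y\|^2$, in operator norm. Passive circuits with arbitrary displacements have $\lambda=1$. In general, $\lambda\le e^{2r}$ if the Bloch–Messiah squeezing parameters of every total unitary $\hat G_y$ are at most $r$.

**Definition 1 (Quantum mean-value problem).** *Let $\hat O_A$ be a product of Hermitian single-mode operators on a set $A$ of $l$ output modes, and let $B$ be the remaining output modes. Estimate $\mathrm{Tr}[(\hat O_A\otimes\hat{\mathbb 1}_B)\hat\rho]$ within $\epsilon$ with probability at least $1-\delta$.*

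We use the computational model of Ref. [5]. We count real arithmetic operations, and we assume that explicit single-mode densities can be evaluated and sampled efficiently. This includes the densities proportional to $|\chi_{O_i}|^2$.

## V. Classical algorithms

All our algorithms rest on the following representation.

**Definition 2 (Non-adaptive decomposition).** *A decomposition of weight $\Lambda$ is a random tuple $(y,\hat G,\phi,\phi')$ with these properties. The record $y$ has some density $q$, the operator $\hat G$ is a Gaussian unitary, and $\phi,\phi'$ are tilted vectors with $\|\phi\|\,\|\phi'\|\le1$. Moreover,*

$$
\tilde\rho(y)=\Lambda\,q(y)\;\mathbb E\Big[\mathrm{Tr}_C\big(\hat G|\phi'\rangle\langle\phi|\hat G^\dagger\big)\,\Big|\,y\Big].
\tag{5}
$$

We call a single-mode POVM *accessible* if its densities are bounded operators and two tasks are efficient. First, we can sample its outcome on a displaced thermal state. Second, we can evaluate $\mathrm{Tr}[\hat\Pi'\hat\sigma^{1/2}\hat W(t)\hat\sigma^{1/2}]$ for a thermal state $\hat\sigma$ and a displaced POVM element $\hat\Pi'$. Appendix B does both for photon counters, in expected time polynomial in the displacement and the thermal photon number.

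**Lemma 2 (Removing feedforward).**

*(a) A circuit with $L$ adaptive homodyne detections has a decomposition of weight $\Lambda=\kappa^L$.*

*(b) A circuit with $L$ accessible measurements and squeezing factor $\lambda$ has a decomposition of weight $\Lambda\le(11\kappa^2\lambda^2)^L$.*

*In both cases, one can efficiently draw $y$, and then draw the rest of the tuple given $y$.*

We prove the lemma in Sec. VI. A draw requires one pass through the feedforward rule, $O(L+1)$ products of $2m\times2m$ matrices, and single-mode computations. Let $\mathcal T$ be the expected cost of one draw together with the single-mode work of the estimators below. Then $\mathcal T$ is polynomial in $M$ and $n_{\max}$, with a degree independent of $L$. For photon counters, this statement requires $\lambda$ and the displacements $d_y$ to be polynomially bounded.

### A. Gaussian-measurement-adaptive Gaussian circuits

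A general single-mode Gaussian measurement is realized by a vacuum ancilla, a Gaussian unitary and two homodyne detections [20]. It thus suffices to treat homodyne detection, counting such a measurement twice.

**Theorem 1 (Mean values with Gaussian measurements).** *For a circuit with $L$ adaptive homodyne detections and arbitrary squeezing, the mean-value problem can be solved in time*

$$
O\!\left(\frac{\kappa^{2L}\,\|\hat O_A\|_2^2\;\mathcal T\,\log(1/\delta)}{\epsilon^2}\right).
\tag{6}
$$

*For fixed $n_{\max}$ and $\|\hat O_A\|_2\le\mathrm{poly}(M)$, this is polynomial whenever $L=O(\log M)$.*

*Proof.* Draw a tuple from Lemma 2(a) and put $\hat R=\mathrm{Tr}_{BC}(\hat G|\phi'\rangle\langle\phi|\hat G^\dagger)$. The partial trace contracts the trace norm, so $\|\hat R\|_2\le\|\hat R\|_1\le1$.

As in Ref. [7], draw $\alpha$ from the product density $|\chi_{O_A}(\alpha)|^2/[(2\pi)^l\|\hat O_A\|_2^2]$, and set

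$$
X=\Lambda\|\hat O_A\|_2^2\,\frac{\chi_R(\alpha)}{\chi_{O_A}(\alpha)},\qquad
\chi_R(\alpha)=\langle\phi|\hat G^\dagger\hat W_A(\alpha)\hat G|\phi'\rangle .
\tag{7}
$$

The operator $\hat G^\dagger\hat W_A(\alpha)\hat G$ is a Weyl operator times a known phase. Hence $\chi_R(\alpha)$ factorizes over the input modes and is easy to compute.

By Eq. (2),

$$
\mathbb E_\alpha X=\Lambda\,\mathrm{Tr}[\hat O_A\hat R],\qquad
\mathbb E_\alpha|X|^2\le\Lambda^2\|\hat O_A\|_2^2\|\hat R\|_2^2\le\Lambda^2\|\hat O_A\|_2^2 .
$$

Averaging over the tuple and using Eq. (5) shows that $\mathbb EX$ is the desired mean value. The median of means gives Eq. (6). ∎

The algorithm therefore has three steps:

1. Draw a fictitious record $y$ and the associated $(\hat G,\phi,\phi')$.
2. Draw $\alpha$ mode by mode and evaluate $X$.
3. Repeat, and return the median of means of $\mathrm{Re}\,X$.

For single photons, the overhead is $9^L$. For vacuum inputs, $\kappa=1$ and the algorithm is efficient for every $L$, as expected for a fully Gaussian process. More generally, inputs with $\kappa=1+\eta$ allow $L=O(\eta^{-1}\log M)$.

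### B. Photon-number-measurement-adaptive Gaussian circuits

We first assume that the squeezing seen by the detectors is bounded.

**Theorem 2 (Mean values with photon counting).** *For a circuit with $L$ adaptive photon counters, or other accessible measurements, the mean-value problem can be solved in expected time*

$$
O\!\left(\frac{(11\kappa^2\lambda^2)^{2L}\,\|\hat O_A\|_2^2\;\mathcal T\,\log(1/\delta)}{\epsilon^2}\right).
\tag{8}
$$

*Proof.* Use the estimator (7) with the decomposition of Lemma 2(b). ∎

For fixed $n_{\max}$ and $\lambda$, the range $L=O(\log M)$ is again efficient. No cutoff on the detected counts is imposed. For example, an interferometer fed with vacuum–one-photon superpositions can send many photons into each detector, and the theorem still applies with $\kappa=5$ and $\lambda=1$.

The next result drops the bound on squeezing and allows both kinds of detector in one circuit. It applies even to polynomially many counters.

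**Theorem 3 (Concentrated count records).** *Consider a circuit with $h$ homodyne detections and $c$ photon counters, with arbitrary squeezing. Suppose that some set of at most $N_{\rm rec}$ count strings, with entries at most $N_{\max}$, has probability at least $1-\epsilon/(4\|\hat O_A\|_\infty)$. Given these two bounds, but not the set, the mean-value problem can be solved in time*

$$
\kappa^{2h}\,\mathrm{poly}\big(M,n_{\max},N_{\max},N_{\rm rec},\|\hat O_A\|_2/\epsilon\big)\log(1/\delta).
$$

*Proof.* We may assume $\epsilon<\|\hat O_A\|_\infty$. Fix a count string $n$. Modify the circuit by leaving the counted modes idle and supplying $n$ to the feedforward rule. The modified circuit has only homodyne detections.

By Eq. (4), its mean value of $\hat O_A\otimes|n\rangle\langle n|$ is the contribution $O_n$ of the string $n$ to the original mean value. This observable has Hilbert–Schmidt norm $\|\hat O_A\|_2$, so Theorem 1 estimates $O_n$. Stopping after the $j$th counter and omitting $\hat O_A$, we can likewise estimate the probability of any prefix $n_{\le j}$.

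Put $\eta=\epsilon/(4\|\hat O_A\|_\infty)$ and $p_0=\eta/N_{\rm rec}$. Build lists of prefixes one counter at a time. Extend each retained prefix by $0,\dots,N_{\max}$, and estimate the probability of each extension within $p_0/4$. Retain it if the estimate is at least $3p_0/4$.

Suppose all estimates are accurate. Every retained prefix then has probability at least $p_0/2$, so each list has at most $2/p_0$ elements. We abort if a list is longer. The final list contains every string with entries at most $N_{\max}$ and probability at least $p_0$. The omitted strings thus have total probability at most $\eta+N_{\rm rec}p_0=2\eta$, and they contribute at most $\epsilon/2$.

Finally, estimate each retained $O_n$ within $\epsilon p_0/4$ and add the results. The total error is at most $\epsilon$. A union bound over the $O((c+1)(N_{\max}+1)/p_0)$ calls to Theorem 1 controls the failure probability. ∎

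For $L=O(1)$ and polynomially bounded counts, we can take $N_{\rm rec}=(N_{\max}+1)^L$. This recovers the efficient range of Ref. [5].

Threshold detectors need no concentration assumption. Expanding each click projector as $\hat{\mathbb 1}-|0\rangle\langle0|$ writes the mean value as $3^c$ terms, each covered by Theorem 1. Hence any mixture of $O(\log M)$ Gaussian and threshold measurements is tractable at arbitrary squeezing.

### C. Sampling and kernels

The decomposition does not depend on the observable, so it also solves other tasks.

**Theorem 4 (Records and transition amplitudes).** *Let $\Lambda$ be the weight in Lemma 2(a) or 2(b).*

*(i) For $\epsilon\le1/2$, the record can be sampled within total variation distance $\epsilon$ in expected time $O(\Lambda^3\mathcal T/\epsilon^2)$.*

*(ii) Suppose all gates are passive up to displacements. For any passive unitary $\hat Q$ on the output modes, $\mathrm{Tr}[\hat Q\hat\rho]$ can be estimated within $\epsilon$, with probability at least $1-\delta$, in expected time $O(\Lambda^2\mathcal T\epsilon^{-2}\log(1/\delta))$.*

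*Proof.* (i) The trace of Eq. (5) gives $p(y)=\Lambda q(y)a(y)$, where $a(y)=\mathbb E[\langle\phi|\phi'\rangle\mid y]\in[0,1]$.

Draw $y$ from $q$. Average $\lceil\Lambda^2/\epsilon^2\rceil$ conditional samples of $\mathrm{Re}\langle\phi|\phi'\rangle$, clip the average to $[0,1]$, and accept $y$ with that probability. The overall acceptance probability $\tilde a(y)$ obeys $|\tilde a(y)-a(y)|\le\epsilon/\Lambda$, because each sample has modulus at most one.

Since $\int qa=1/\Lambda$, the accepted record is within total variation distance $\Lambda\int q|\tilde a-a|\le\epsilon$ of $p$. Each trial succeeds with probability at least $(1-\epsilon)/\Lambda$, which gives the running time.

(ii) In this case, the unitary $\hat G$ constructed in Sec. VI is passive up to a displacement. Thus $\hat G^\dagger\hat Q\hat G$ is a passive unitary $\hat U$ multiplied by a displacement and a known phase. We absorb the last two into $\phi$.

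It remains to estimate $\langle\phi|\hat U|\phi'\rangle$, for which we use the coherent-state estimator of Ref. [7]. Draw $\beta$ from the product density $|\langle\beta|\phi'\rangle|^2/(\pi^m\|\phi'\|^2)$, and evaluate

$$
Y=\|\phi'\|^2\,\frac{\langle\phi|\hat U|\beta\rangle}{\langle\phi'|\beta\rangle}.
$$

Here $\hat U|\beta\rangle$ is a product coherent state. The resolution of the identity gives $\mathbb E_\beta Y=\langle\phi|\hat U|\phi'\rangle$ and $\mathbb E_\beta|Y|^2\le\|\phi\|^2\|\phi'\|^2\le1$. Apply the median of means to $\Lambda Y$. ∎

Part (ii) covers global observables of infinite Hilbert–Schmidt norm, such as parities. It also covers the kernel $\mathrm{Tr}[\hat\rho\hat\rho']$ of two adaptive linear-optical circuits: run them side by side and let $\hat Q$ swap their outputs. This gives an adaptive extension of the amplitude algorithm of Ref. [7], which Ref. [5] also asked for.

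### D. Optimality of the logarithmic range

The lower bound uses only passive circuits with single photons, for which $\kappa=3$ and $\lambda=1$.

**Theorem 5 (Linear-size reduction).** *Given a circuit of $k$ gates from $\{H,T,CZ\}$, one can efficiently construct an adaptive passive circuit with the following properties. It has $O(k)$ modes, each initially containing zero or one photon, and $O(k)$ photon counters. Its mean value of $|1\rangle\langle1|$ on one output mode is within $1/20$ of the acceptance probability of the given circuit.*

*Consequently, let $L(M)=\omega(\log M)$ be efficiently computable. If the mean-value problem for such circuits with at most $L(M)$ counters can be solved to error $1/20$ in time $\mathrm{poly}(M)$, then the acceptance probability of every $k$-gate circuit can be estimated within $1/10$ in time $2^{o(k)}$.*

The proof is in Appendix C. Under the hypothesis that general quantum circuits admit no such subexponential simulation, Theorems 2 and 5 locate the threshold at $L=\Theta(\log M)$.

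## VI. Removing feedforward by exponential tilting

We now prove Lemma 2. The first step is a bound for a fixed Gaussian circuit. We then apply it separately to each record.

### A. Tilting the measured modes

A Weyl operator shifts the conjugate quadratures. When those quadratures have Gaussian tails, a large shift produces a small overlap. The following lemma makes this quantitative and preserves the product structure.

**Lemma 3 (Tilting).** *Suppose $\hat G^\dagger\hat r_C\hat G=S^{\mathsf T}\hat r$. Let $K\ge\kappa\|S\|^2$ and $|\Psi\rangle=\hat G|\psi\rangle$. For all $\zeta,t\in\mathbb R^{2L}$, there are explicit tilted vectors $\phi,\phi'$ with $\|\phi\|\,\|\phi'\|\le1$ such that*

$$
\mathrm{Tr}_C\big[e^{(\zeta+it)\cdot\hat r_C}|\Psi\rangle\langle\Psi|\big]
=e^{K|\zeta|^2/4-|t|^2/(4K)}\;\mathrm{Tr}_C\big[\hat G|\phi'\rangle\langle\phi|\hat G^\dagger\big].
\tag{9}
$$

*Proof.* Put $v=-\Omega t/(2K)$ and $\hat A_\pm=e^{\pm v\cdot\hat r_C}e^{\zeta\cdot\hat r_C/2}$. Since $v^{\mathsf T}\Omega t=-|t|^2/(2K)$, Eq. (1) gives

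$$
e^{(\zeta+it)\cdot\hat r_C}
=e^{\zeta\cdot\hat r_C/2}\,\hat W_C(t)\,e^{\zeta\cdot\hat r_C/2}
=e^{-|t|^2/(2K)}\,\hat A_+^\dagger\hat W_C(t)\hat A_- .
\tag{10}
$$

Equations (1) and (3) also give

$$
\|\hat A_\pm\Psi\|^2=\langle\Psi|e^{(\zeta\pm2v)\cdot\hat r_C}|\Psi\rangle\le e^{K|\zeta\pm2v|^2/4}.
$$

By the parallelogram law,

$$
\|\hat A_+\Psi\|\,\|\hat A_-\Psi\|\le e^{K|\zeta|^2/4+K|v|^2}=e^{K|\zeta|^2/4+|t|^2/(4K)}.
$$

Define

$$
|\phi\rangle=\hat G^\dagger\hat A_+|\Psi\rangle,\qquad
|\phi'\rangle=e^{-K|\zeta|^2/4-|t|^2/(4K)}\,\hat G^\dagger\hat W_C(t)\hat A_-|\Psi\rangle .
$$

Their norms have product at most one. They are tilted vectors, because conjugation by $\hat G$ maps linear forms in $\hat r_C$ to linear forms in $\hat r$. All operators in Eq. (10) commute with operators on the output modes, so Eq. (9) follows. ∎

### B. Homodyne detection

*Moving the squeezing away from the detectors.—* Fix $y$, and write

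$$
\hat G_y^\dagger\hat x_C\hat G_y=U^{\mathsf T}\hat r+c,\qquad
\hat G_y^\dagger\hat r_{\rm out}\hat G_y=V^{\mathsf T}\hat r+d .
$$

The $L$ columns of $U$ are independent, since they are part of a symplectic matrix. The commutation relations give $U^{\mathsf T}\Omega U=0$, $U^{\mathsf T}\Omega V=0$ and $V^{\mathsf T}\Omega V=\Omega$.

Gram–Schmidt orthogonalization gives $U=ET$, where $E^{\mathsf T}E=\mathbb 1$ and $T$ is upper triangular with positive diagonal. Define the standardized record $s$ by $y=T^{\mathsf T}s+c$, that is,

$$
y_j=c_j+\sum_{i\le j}T_{ij}s_i .
\tag{11}
$$

By causality, $c_j$ and column $j$ of $T$ depend only on $y_{<j}$. We can therefore draw independent $s_j\sim\mathcal N(0,\kappa/2)$ and generate $y$ sequentially from Eq. (11). Multiplying the conditional densities gives

$$
q(y)=\frac{e^{-|s|^2/\kappa}}{(\pi\kappa)^{L/2}\det T}.
\tag{12}
$$

Now put $F=\Omega^{\mathsf T}E$ and $V'=V-EE^{\mathsf T}V$. Using $E^{\mathsf T}\Omega E=0$, $E^{\mathsf T}\Omega V=0$ and $E^{\mathsf T}V'=0$, we find

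$$
E^{\mathsf T}\Omega F=\mathbb 1,\qquad F^{\mathsf T}\Omega F=0,\qquad
E^{\mathsf T}\Omega V'=F^{\mathsf T}\Omega V'=0,\qquad V'^{\mathsf T}\Omega V'=\Omega .
$$

Hence there is a Gaussian unitary $\hat G$ with

$$
\hat G^\dagger\hat x_C\hat G=E^{\mathsf T}\hat r,\qquad
\hat G^\dagger\hat p_C\hat G=F^{\mathsf T}\hat r,\qquad
\hat G^\dagger\hat r_{\rm out}\hat G=V'^{\mathsf T}\hat r+d+V^{\mathsf T}Es .
\tag{13}
$$

The columns of $(E,F)$ are orthonormal. Thus Lemma 3 applies to $\hat G$ with $K=\kappa$, whatever the squeezing in $\hat G_y$. If $\hat G_y$ is passive up to a displacement, then $E=U$ and $V'=V$, so the same is true of $\hat G$.

*The output is unchanged.—* For $x\in\mathbb R^L$, define operators on the output modes by

$$
\tau_0(x)=\langle x|\hat G_y|\psi\rangle\langle\psi|\hat G_y^\dagger|x\rangle,\qquad
\tau(x)=\langle x|\hat G|\psi\rangle\langle\psi|\hat G^\dagger|x\rangle .
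$$

Then $\tilde\rho(y)=\tau_0(y)$. By Eq. (13), the observables $\hat x_C$ and $\hat r_{\rm out}$ after $\hat G_y$ correspond to $T^{\mathsf T}\hat x_C+c$ and $\hat r_{\rm out}+V^{\mathsf T}E(\hat x_C-s)$ after $\hat G$. So for all $t\in\mathbb R^L$ and $\alpha\in\mathbb R^{2M}$,

$$
\int dx\,e^{it\cdot x}\chi_{\tau_0(x)}(\alpha)
=\int dx\,e^{it\cdot(T^{\mathsf T}x+c)}\,e^{i\alpha\cdot V^{\mathsf T}E(x-s)}\chi_{\tau(x)}(\alpha).
$$

Both integrands are continuous, so uniqueness of the Fourier transform gives

$$
\det T\;\chi_{\tau_0(T^{\mathsf T}x+c)}(\alpha)=e^{i\alpha\cdot V^{\mathsf T}E(x-s)}\chi_{\tau(x)}(\alpha)
$$

for every $x$. Setting $x=s$ yields

$$
\tilde\rho(y)=\tau(s)/\det T .
\tag{14}
$$

*Tilted Fourier inversion.—* Keep $y$, and hence $\hat G$, fixed, and let $|\Psi\rangle=\hat G|\psi\rangle$. For $\zeta\in\mathbb R^L$, the Fourier transform of $e^{\zeta\cdot x}\tau(x)$ is $\mathrm{Tr}_C[e^{(\zeta+it)\cdot\hat x_C}|\Psi\rangle\langle\Psi|]$. By Lemma 3, with zero momentum components, it decays as a Gaussian in trace norm. Fourier inversion therefore holds pointwise:

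$$
\tau(s)=\int\frac{d^Lt}{(2\pi)^L}\,e^{-(\zeta+it)\cdot s}\,e^{\kappa|\zeta|^2/4-|t|^2/(4\kappa)}\;\mathrm{Tr}_C\big[\hat G|\phi'\rangle\langle\phi|\hat G^\dagger\big].
$$

Choose $\zeta=2s/\kappa$, so that $-\zeta\cdot s+\kappa|\zeta|^2/4=-|s|^2/\kappa$. Absorb the phase $e^{-it\cdot s}$ into $\phi'$, and draw $t\sim\mathcal N(0,2\kappa\mathbb 1)$. Equations (12) and (14) then give Eq. (5) with

$$
\Lambda=\frac{(\pi\kappa)^{L/2}(4\pi\kappa)^{L/2}}{(2\pi)^L}=\kappa^L .
$$

This proves Lemma 2(a). ∎

### C. General single-mode measurements

*A thermal reference record.—* Put $K=\kappa\lambda$. For fixed $y$, write $\hat G_y=(\hat D_1\otimes\cdots\otimes\hat D_L)\hat G$. The displacements $\hat D_j$ act on the measured modes and are chosen so that $\hat G^\dagger\hat r_C\hat G=S_y^{\mathsf T}\hat r$. Let $|\Psi\rangle=\hat G|\psi\rangle$ and $\hat\Pi'_j=\hat D_j^\dagger\hat\Pi_{y_j}\hat D_j$. By causality, $\hat D_j$ depends only on $y_{<j}$.

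Set $\nu=1/(2K)$ and $g=\sqrt{1+\nu}$. Let $\hat\sigma=(1-g^{-2})g^{-2\hat n}$ be the thermal state with $2K$ photons on average. Generate the record sequentially from the conditional densities

$$
q(y_j\mid y_{<j})=\mathrm{Tr}[\hat\sigma\hat\Pi'_j].
$$

These vanish only for zero POVM elements, which we discard. The operator

$$
\hat\omega=\bigotimes_{j=1}^L\frac{\hat\sigma^{1/2}\hat\Pi'_j\hat\sigma^{1/2}}{q(y_j\mid y_{<j})}
$$

is a product density operator. Thus $\chi_\omega$ is efficiently computable and satisfies $|\chi_\omega|\le1$.

*Undoing the thermal weight.—* Let $\hat N$ be the photon number on $C$. Appendix B shows that $g^{\hat N}|\Psi\rangle$ is normalizable. It also shows that, as a quadratic form on $|\Psi\rangle$,

$$
g^{\hat N}\hat W_C(t)g^{\hat N}
=e^{\nu|t|^2/4}\;\mathbb E_{w\sim\mathcal N(0,\nu\mathbb 1)}\Big[e^{-|w|^2/4-ig\,w\cdot t/2}\,e^{(w+igt)\cdot\hat r_C}\Big].
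\tag{15}
$$

Since $(1-g^{-2})^{-1}=2K+1$, Eqs. (4) and (2) give

$$
\begin{aligned}
\tilde\rho(y)&=q(y)(2K+1)^L\;\mathrm{Tr}_C\big[\hat\omega\,g^{\hat N}|\Psi\rangle\langle\Psi|g^{\hat N}\big]\\
&=q(y)(2K+1)^L\int\frac{d^{2L}t}{(2\pi)^L}\,\chi_\omega(-t)\,\mathrm{Tr}_C\big[\hat W_C(t)\,g^{\hat N}|\Psi\rangle\langle\Psi|g^{\hat N}\big].
\end{aligned}
$$

Insert Eq. (15) and apply Lemma 3 at the point $w+igt$. Absorb the factor $\chi_\omega(-t)e^{-ig\,w\cdot t/2}$, whose modulus is at most one, into $\phi'$. Including the density of $w$, the remaining exponent is

$$
-\left(\frac{g^2}{K}-\nu\right)\frac{|t|^2}{4}-\left(\frac1{2\nu}-\frac{K-1}{4}\right)|w|^2
=-\frac{K+1}{8K^2}|t|^2-\frac{3K+1}{4}|w|^2 .
$$

Both coefficients are negative, so the integral converges absolutely. We therefore draw

$$
t\sim\mathcal N\!\left(0,\frac{4K^2}{K+1}\mathbb 1\right),\qquad
w\sim\mathcal N\!\left(0,\frac{2}{3K+1}\mathbb 1\right).
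$$

Integrating against $d^2t/(2\pi)$ and $d^2w/(2\pi\nu)$ for each mode gives Eq. (5) with

$$
\Lambda=\left[(2K+1)\,\frac{4K^2}{K+1}\,\frac{4K}{3K+1}\right]^L\le\left(\frac{32}{3}K^2\right)^L\le(11K^2)^L .
\tag{16}
$$

The first inequality follows from $3K(2K+1)\le2(K+1)(3K+1)$. This proves Lemma 2(b). ∎

## VII. Conclusion

We have reduced the cost of the adaptive mean-value problem from $M^{O(L)}$ to $2^{O(L)}\mathrm{poly}(M)$ for inputs with a bounded photon number per mode. The result holds for Gaussian measurements at any squeezing, and for photon counting at bounded squeezing. In these regimes, logarithmically many adaptive measurements give no superpolynomial advantage for the mean values considered here, even when every input mode is non-Gaussian. For photon counting, any larger growth rate would yield a subexponential simulation of general quantum circuits.

Several questions remain. Our bounds do not include the average-purity factor of Ref. [5], which can favor their algorithm at constant $L$. The base in Eq. (16) is large, about $76$ for single photons in linear optics, and we have not optimized it. We do not cover logarithmically many photon counters when the squeezing is unbounded and the count record is also widely spread. Finally, our lower bound is conditional and uses photon counters. An equally tight bound for homodyne detection alone is open.

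## References

[1] S. Aaronson and A. Arkhipov, Theory Comput. **9**, 143 (2013).

[2] L. Chakhmakhchyan and N. J. Cerf, Phys. Rev. A **96**, 032326 (2017).

[3] E. Knill, R. Laflamme, and G. J. Milburn, Nature **409**, 46 (2001).

[4] B. Q. Baragiola, G. Pantaleoni, R. N. Alexander, A. Karanjai, and N. C. Menicucci, Phys. Rev. Lett. **123**, 200502 (2019).

[5] C. Oh and Y. Lim, *Classical algorithms for measurement-adaptive Gaussian circuits*, arXiv:2509.00746.

[6] J. Senellart *et al.*, *The simulability frontiers of photonic quantum computing*, arXiv:2611.12876.

[7] Y. Lim and C. Oh, arXiv:2502.12882.

[8] U. Chabaud, D. Markham, and A. Sohbi, Quantum **5**, 496 (2021).

[9] J. Senellart, S. Wein, and P.-E. Emeriau, arXiv:2611.11044.

[10] B. Seron, H. Thomas, E. Araujo, A. Arkhipov, C. Oh, and L. Novo, arXiv:2609.35447.

[11] H. Pashayan, J. J. Wallman, and S. D. Bartlett, Phys. Rev. Lett. **115**, 070501 (2015).

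[12] U. Chabaud, G. Ferrini, F. Grosshans, and D. Markham, arXiv:2010.14363.

[13] B. Dias and R. König, arXiv:2403.19059.

[14] D. Siegmund, Ann. Statist. **4**, 673 (1976).

[15] H. Barnum and E. Knill, J. Math. Phys. **43**, 2097 (2002).

[16] E. Kushilevitz and Y. Mansour, SIAM J. Comput. **22**, 1331 (1993).

[17] M. Schwarz and M. Van den Nest, arXiv:1310.6749.

[18] M. A. Nielsen, Phys. Rev. Lett. **93**, 040503 (2004).

[19] D. Gross, K. Kieling, and J. Eisert, Phys. Rev. A **74**, 042343 (2006).

[20] C. Weedbrook *et al.*, Rev. Mod. Phys. **84**, 621 (2012).

[21] M. R. Jerrum, L. G. Valiant, and V. V. Vazirani, Theor. Comput. Sci. **43**, 169 (1986).

[22] R. Raussendorf, D. E. Browne, and H. J. Briegel, Phys. Rev. A **68**, 022312 (2003).

## Appendix A: Input states

We prove Lemma 1. By the product structure, it suffices to consider one mode. Let $|\varphi\rangle$ be its state before centering. Write $w\cdot\hat r=u(\hat b+\hat b^\dagger)$, where $u=|w|/\sqrt2$ and $\hat b$ is a phase-rotated annihilation operator. Normal ordering gives

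$$
\langle\varphi|e^{w\cdot\hat r}|\varphi\rangle=e^{u^2/2+f(u)},\qquad f(u)=\log\|e^{u\hat b}\varphi\|^2 .
$$

We have $f(0)=0$ and $f'(0)=\langle\varphi|\hat b+\hat b^\dagger|\varphi\rangle$. Take expectations in the normalized state proportional to $e^{u\hat b}|\varphi\rangle$, which also has at most $n_{\max}$ photons. Then

$$
f''(u)=\langle\hat b^2+\hat b^{\dagger2}+2\hat b^\dagger\hat b\rangle-\langle\hat b+\hat b^\dagger\rangle^2\le4n_{\max}.
$$

Hence $f(u)\le uf'(0)+2n_{\max}u^2$. Centering removes the linear term, which gives $\kappa=4n_{\max}+1$.

A Fock state $|n\rangle$ is already centered, and

$$
\|e^{u\hat b}|n\rangle\|^2=\sum_j\binom nj\frac{u^{2j}}{j!}\le e^{nu^2}.
$$

This gives $\kappa=2n_{\max}+1$. ∎

Tilting preserves the cutoff up to a displacement. Indeed, with $\hat D(\beta)=e^{\beta\hat a^\dagger-\beta^*\hat a}$, the operator $e^{\beta\hat a^\dagger+\beta'\hat a}$ is a scalar multiple of $\hat D(\beta)e^{(\beta'+\beta^*)\hat a}$, and the last factor does not raise the photon number.

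## Appendix B: Thermal identities

*Derivation of Eq. (15).—* Let $w\sim\mathcal N(0,\nu\mathbb 1)$ in $\mathbb R^{2L}$, and define $z\in\mathbb C^L$ by $w\cdot\hat r_C=z\cdot\hat a^\dagger+z^*\cdot\hat a$. Then $\mathbb E|z_j|^2=\nu$. Orthogonality of the monomials in $z$ gives, in multi-index notation,

$$
\mathbb E\big[e^{z\cdot\hat a^\dagger}e^{z^*\cdot\hat a}\big]
=\sum_{\mathbf j}\frac{\nu^{|\mathbf j|}}{\mathbf j!}\,\hat a^{\dagger\mathbf j}\hat a^{\mathbf j}
=(1+\nu)^{\hat N}=g^{2\hat N}.
\tag{17}
$$

Equation (3) implies $\|e^{\mu\cdot\hat a}\Psi\|^2\le e^{(K-1)|\mu|^2/2}$ for every $\mu\in\mathbb C^L$. Since $\nu(K-1)/2<1$, it follows that

$$
\|g^{\hat N}e^{\mu\cdot\hat a}\Psi\|^2=\mathbb E\|e^{(z^*+\mu)\cdot\hat a}\Psi\|^2<\infty .
$$

This proves normalizability. By Cauchy–Schwarz, it also justifies using Eq. (17) between any two vectors of the form $e^{\mu\cdot\hat a}\Psi$, with a bounded output operator inserted.

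Write $\hat W_C(t)=e^{-|t|^2/4}e^{\gamma\cdot\hat a^\dagger}e^{-\gamma^*\cdot\hat a}$. The relation $e^{\mu\cdot\hat a}g^{\hat N}=g^{\hat N}e^{g\mu\cdot\hat a}$ and Eq. (17) give

$$
g^{\hat N}\hat W_C(t)g^{\hat N}=e^{-|t|^2/4}\;\mathbb E\big[e^{(z+g\gamma)\cdot\hat a^\dagger}e^{(z^*-g\gamma^*)\cdot\hat a}\big].
$$

The operator in brackets is the normally ordered form of $e^{u\cdot\hat r_C}$ with $u=w+igt$. It therefore equals $e^{-u\cdot u/4}e^{u\cdot\hat r_C}$. Expanding $u\cdot u$ and using $g^2-1=\nu$ gives Eq. (15).

*Photon counters are accessible.—* Let the displacement be $\hat D(\beta)$, and put $\theta=g^{-2}$. To sample a count, draw a complex Gaussian amplitude with mean $\beta$ and variance $2K$. Then draw a Poisson variable whose mean is the squared modulus of that amplitude.

For the required trace, write the Weyl operator as $\hat D(\gamma)$. Normal ordering gives

$$
\hat D(\beta)\hat\sigma^{1/2}\hat D(\gamma)\hat\sigma^{1/2}\hat D(\beta)^\dagger=Z\,e^{u_+\hat a^\dagger}\theta^{\hat n}e^{u_-\hat a},
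$$

where

$$
u_+=(1-\theta)\beta+\sqrt\theta\,\gamma,\qquad u_-=(1-\theta)\beta^*-\sqrt\theta\,\gamma^*,
$$

$$
Z=(1-\theta)\exp\!\big[-|\gamma|^2/2-(1-\theta)|\beta|^2+\sqrt\theta\,(\gamma^*\beta-\gamma\beta^*)\big].
$$

Its diagonal element at $|n\rangle$ is

$$
Z\sum_{j=0}^n\binom nj\theta^{n-j}\frac{(u_+u_-)^j}{j!}.
$$

This takes $O(n+1)$ operations, and the mean count under the reference distribution is $2K+|\beta|^2$.

## Appendix C: Proof of Theorem 5

We use two published constructions.

*Measurement-based computation [22].—* A circuit of gates $J(\varphi)=H\,\mathrm{diag}(1,e^{i\varphi})$ and $CZ$, acting on $|+\rangle$ inputs, can be implemented on a graph state. Each wire is a path, each $J$ gate adds one vertex to its path, and each $CZ$ gate adds an edge between two paths. Single-qubit measurements, in bases efficiently computed from earlier outcomes, produce the output up to known Pauli operators.

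We have $H=J(0)$, $T=J(0)J(\pi/4)$ and $|0\rangle=J(0)|+\rangle$. After each $CZ$, insert $J(0)^2=\mathbb 1$ on both wires. After discarding unused wires, we obtain a graph with $O(k)$ vertices and maximum degree three. Let $e=O(k)$ be its number of edges.

*The Knill–Laflamme–Milburn gate [3, 18].—* For each integer $j\ge1$, there is a gadget of passive optics and photon counters that applies $CZ$ to two dual-rail qubits with probability $j^2/(j+1)^2$, for every input state. A failure is heralded. It acts as a computational-basis measurement of at least one of the two qubits, up to known phase shifts. The ancilla state can be prepared from single photons by heralded linear optics, with a size and a positive success probability depending only on $j$.

Fix $j=19$, so that the success probability is $p=0.9025$. By repeating the ancilla preparation until it succeeds, one attempt uses $O(1)$ counters in expectation.

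*Building the graph.—* Prepare every vertex in the dual-rail state $|+\rangle$. While an edge is missing, attempt $CZ$ on its endpoints. After a failure, measure both endpoints in the computational basis, correct the known phases on their neighbors, and replace the endpoints by fresh $|+\rangle$ qubits. The state is always the graph state of a subgraph of the target.

A success adds one edge. A failure removes at most four, because each endpoint has at most two other edges. The expected gain per attempt is thus at least $p-4(1-p)>1/2$. The number of edges lies between $0$ and $e$, so optional stopping bounds the expected number of attempts by $2e$.

Single-qubit gates and measurements on dual-rail qubits are deterministic, and each measurement uses two counters. The whole computation therefore uses $O(k)$ counters in expectation. Abort when the number of counters reaches twenty times this bound. By Markov's inequality, the abort probability is at most $1/20$.

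After the initial preparation, each use of $O(1)$ fresh modes is accompanied by at least one counter. Hence $O(k)$ input modes suffice. Routing is done by adaptive permutations, and any unused counters measure vacuum modes. Finally, correct the output qubit and route its accepting rail to a fixed mode. The mean value of $|1\rangle\langle1|$ on that mode differs from the acceptance probability by at most $1/20$.

*Padding.—* Let $c_0k$ bound the numbers of modes and counters. Choose the least $M\ge c_0k$ with $L(M)\ge c_0k$, and add idle vacuum modes until there are $M$ outputs. Since $L(M)=\omega(\log M)$, we have $M=2^{o(k)}$. A $\mathrm{poly}(M)$ algorithm with error $1/20$ then estimates the acceptance probability within $1/10$ in time $2^{o(k)}$. ∎
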